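\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand\F{\mathbb F}
\newcommand\Z{\mathbb Z}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\Cc{\mathcal C}
\newcommand\Dd{\mathcal D}
\newcommand\W{\mathcal W}
\newcommand\T{\mathcal T}
\newcommand\N{\mathcal N}
\newcommand\Oo{\mathcal O}
\newcommand\x{\mathbf x}
\newcommand\y{\mathbf y}
\newcommand\z{\mathbf z}
\newcommand\I{\mathbf I}
\newcommand\s{\mathfrak s}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\gr{\mathrm{gr}}
\newcommand\inv{\mathrm{inv}}
\newcommand\Cob{\mathrm{Cob}}
\newcommand\op{\mathrm{op}}

\begin{document}
\title[Ribbon graphs and wrapped Fukaya categories]{Ribbon graphs and the wrapped Fukaya categories of symmetric products}
\author{Claude}
\date{Autonomous unpublished manuscript}

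\begin{abstract}
We compute the endomorphism algebra of products of arcs in the wrapped relative Fukaya category of the symmetric product of any oriented surface with boundary. The answer is an explicit free differential graded algebra. Parallel arcs in a disk give the pong algebra of Ozsv\'ath and Szab\'o. We also prove a duality exchanging a graph with its dual, and $\Sym^k$ with $\Sym^{n-k}$.
\end{abstract}
\maketitle

\section{Introduction}

Ozsv\'ath and Szab\'o showed in~\cite{WrapPong} that their pong algebra ${\mathcal P}(m,k)$ is an endomorphism algebra in the wrapped Fukaya category of the $k$-fold symmetric product of a disk, relative to $m$ basepoints. The objects are products of $k$ out of $m-1$ parallel arcs. No region between these arcs has more than two sides, and this makes the higher products vanish. Here we compute the corresponding algebra for any surface with boundary and any arcs, where higher products are present.

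Let $\Sigma$ be a compact, connected, oriented surface with non-empty boundary. Fix $n\geq 1$ disjoint, properly embedded arcs $\alpha_e$ which cut $\Sigma$ into disks, and basepoints $O_1,\dots,O_m$, one in each disk. (Arbitrary arcs and basepoints reduce to this case; see Section~\ref{sec:Further}.) These data amount to a ribbon graph $\Gamma\subset\Sigma$, with vertices $O_i$ and an edge $e$ crossing each $\alpha_e$. A {\em state} is a set $\x$ of $k$ edges, and it determines a Lagrangian $\Lambda_\x=\prod_{e\in\x}\alpha_e$ in $\Sym^k(\Sigma)$. Put $\F=\Z/2\Z$ and $R=\F[v_1,\dots,v_m]$. Let $\W(\Gamma,k)$ be the endomorphism algebra of the $\Lambda_\x$ in the wrapped Fukaya category, where $v_i$ records intersections with the divisor $D_i=\{O_i\}\times\Sym^{k-1}(\Sigma)$.

Draw a small circle around each $O_i$, and mark the points where it meets $\Gamma$. Let $\B$ be the algebra of $k$ strands on these circles (Section~\ref{sec:Strands}). It has a basis of diagrams, and central cycles $U_i$ in which one strand travels once around $O_i$. The {\em cobar algebra} $\Omega(\Gamma,k)$ is freely generated, over $R$ and the idempotents $\I_\x$, by a symbol $\langle B\rangle$ from $\x$ to $\y$ for each non-idempotent diagram $B$ from $\x$ to $\y$. Its differential is
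\begin{equation}\label{eq:Cobar}
\partial\langle B\rangle=\sum_{B\in\partial B'}\langle B'\rangle+\sum_{B_1B_2=B}\langle B_1\rangle\langle B_2\rangle+\sum_{\{i\,\mid\, B\in U_i\}}v_i\,\I_\x ,
\end{equation}
where $\in$ means ``is a term of''.

\begin{thm}\label{thm:Main}
For every $\Gamma$ and every $0\leq k\leq n$, there is a quasi-isomorphism $\Omega(\Gamma,k)\to\W(\Gamma,k)$ of differential algebras over $R$, preserving idempotents and weights.
\end{thm}

Cap off $\partial\Sigma$ with disks, and let $\Gamma^*$ be the dual graph in the resulting closed surface, taken with the opposite orientation.

\begin{thm}\label{thm:Dual}
As a differential algebra over $\F$, $\W(\Gamma,k)$ is quasi-isomorphic to one which is free on finitely many generators over the idempotents. Moreover,
\[\W(\Gamma,k)\simeq\W(\Gamma^*,n-k)^{\op},\]
where each state corresponds to its complement.
\end{thm}

The theorem of~\cite{WrapPong} concerns a linear graph $\Gamma$. Auroux~\cite{Auroux,AurouxICM} treated any surface when the wrapping is stopped in every region; then no variables appear, and one obtains the strands algebra of~\cite{InvPair}. Lekili and Polishchuk~\cite{LP} applied this to punctured spheres. For $k=1$, the relative algebra was computed for the torus in~\cite{TorusAlg} and for star diagrams in~\cite{Khan}; see also~\cite{Mamaev}. Shende and Zhou~\cite{SZ} proved a gluing formula which expresses the non-relative categories as iterated colimits, over general coefficients.

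The form of Theorem~\ref{thm:Main} is in the spirit of Ekholm and Lekili~\cite{EL}, and for $k=1$ the algebra $\Omega$ is a version of one in~\cite{EN}. Setting all $v_i=0$ gives a Koszul duality between dual cell decompositions. This was known for pointed matched circles~\cite{HomPairing}, and for the linear graph~\cite{Pong}, where a general version is envisioned. Forms of Theorem~\ref{thm:Dual} with stops appear in~\cite{HomPairing,DJL}.

We draw the wrapped arcs as straight lines, following~\cite{WrapPong}, and use an obstruction argument, following~\cite{TorusAlg}. We run that argument only after adding stops, when the obstructions can be controlled by an estimate on degrees. The stops are then removed.

\section{The wrapped Fukaya category}\label{sec:Wrap}

\subsection{Ribbon graphs}
The components of $Z=\partial\Sigma$ are called {\em faces}. The endpoints of the arcs cut $Z$ into oriented intervals, called {\em corners}. A corner running from $\alpha_e$ to $\alpha_f$ is regarded as an arrow $e\to f$. The resulting quiver, whose nodes are the edges of $\Gamma$, is a deformation retract of $\Sigma\setminus\{O_i\}$. Let $Z^*$ be the union of the counterclockwise circles around the $O_i$. Its marked points cut it into intervals, which are again indexed by the corners. Each of $Z$ and $Z^*$ has two marked points for each edge.

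Four ends of arrows meet at each edge. We label them $1,2,3,4$, with $1$ and $3$ incoming, so that
\begin{itemize}
\item along $Z$, $1$ is followed by $2$, and $3$ by $4$;
\item along $Z^*$, $1$ is followed by $4$, and $3$ by $2$.
\end{itemize}
Replacing $\Gamma$ by $\Gamma^*$ preserves the quiver and exchanges $Z$ with $Z^*$.

A {\em weight} $w$ is an integer combination of corners. We write $|w|$ for the sum of its entries, and $w_1,\dots,w_4$ for its entries at a given edge. Let $p_i$ be the valence of $O_i$, and let $\omega_i$ be the sum of the $p_i$ corners at $O_i$. The variable $v_i$ has weight $\omega_i$.

Our algebras will be graded by non-negative weights. Given a set $\s$ of corners, called {\em stops}, we can pass to the subalgebras with weight zero on $\s$; compare~\cite{Sylvan}. In that case $R$ contains only those $v_i$ for which $O_i$ has no stop. Any weight-preserving quasi-isomorphism restricts to these subalgebras.

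We write $M/v$ for $M/(v_1,\dots,v_m)M$. If $M$ is a complex of free $R$-modules with non-negative weights and $M/v$ is acyclic, then $M$ is contractible, since the filtration by powers of $(v_1,\dots,v_m)$ is finite in each weight. So quasi-isomorphisms can be detected modulo $v$.

\subsection{The category}
As in~\cite{Auroux,WrapPong}, our Lagrangians and wrappings are products, and we use Perutz's symplectic forms~\cite{Perutz}. Let $\Delta\subset\Sym^k(\Sigma)$ be the diagonal. We take almost complex structures which are induced from $\Sigma$ near $\Delta$ and the $D_i$, and which elsewhere preserve the splitting of the tangent space into $k$ oriented planes. Generic domain-dependent choices are regular, by the usual argument. A holomorphic polygon meets $\Delta$ and the $D_i$ non-negatively. Its sheets are open or constant maps to $\Sigma$, so it stays away from $\partial\Sigma$. There are no bubbles, and a domain is determined by its vertices, so all counts are finite.

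Choose arcs $\alpha_e^j$, $j\geq0$, in general position, by isotopies of $\Sigma$ which fix the basepoints and move $\partial\Sigma$ forward by amounts tending to infinity. Let $\Lambda_\x^j$ be their products. These are the objects of a directed $A_\infty$ category $\Oo$ over $R$. For $i>j$ its morphism space is $CF(\Lambda^i_\x,\Lambda^j_\y)$, and its only other morphisms are multiples of identities. A polygon with multiplicity $a_i$ at $O_i$ is counted with coefficient $v^a=\prod v_i^{a_i}$. An intersection point gives $k$ paths between the arcs, and hence a weight.

Following~\cite{GPS1}, the wrapped category is the localization of $\Oo$ at the continuation elements, and
\[\W(\Gamma,k)=\bigoplus_{\x,\y}\hom(\Lambda_\x^0,\Lambda_\y^0).\]
We first replace $\Oo$ by its enveloping dg category, so that $\W$ is a differential algebra, free over $R$. We take as standard that its homology is $\varinjlim_i HF(\Lambda_\x^i,\Lambda_\y^0)$, and that it is independent of the choices up to weight-preserving quasi-isomorphism. When $k=0$, we have $\W=\Omega=R$, so from now until Section~\ref{sec:Dual} we assume $k\geq1$.

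\section{Strands diagrams and the cobar algebra}\label{sec:Strands}

\subsection{Definitions}
A {\em strand} on $Z$ or $Z^*$ is a path between marked points which runs in the positive direction. Constant strands are allowed, and are called {\em horizontal}; the others are {\em moving}. Consider sets of strands with distinct initial points and distinct terminal points. A {\em crossing} is a pair of lifted strands in the universal cover of a circle, one lying in the interior of the other, taken up to deck transformations. Let $\inv$ be the number of crossings. The product is concatenation, left factor first, when this is defined and $\inv$ adds; otherwise it is zero. The differential is the sum of the resolutions of crossings which lower $\inv$ by exactly one. This is a differential algebra~\cite{MR}.

Suppose the initial points lie on $k$ distinct edges, forming a state $\x$, and the terminal points likewise form a state $\y$. Summing over both positions of each horizontal strand gives a {\em diagram} from $\x$ to $\y$. The diagrams span a subalgebra, as in~\cite{InvPair}. We call it $\A$ for $Z$ and $\B$ for $Z^*$. The weight of a diagram is the sum of its strands. A corner $c$ also denotes the sum of the diagrams whose only moving strand is $c$.

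At a marked point $s$, let $\bar w(s)$ be the mean of the two adjacent entries of $w$, and let $\dot w(s)$ be the incoming entry minus the outgoing one. For a diagram $B$ of weight $w$, in either algebra, put
\[\kappa(B)=\sum_{s\text{ initial}}\bar w(s)-\inv(B).\]
This is the Maslov grading of~\cite{InvPair}, up to sign. Horizontal strands contribute nothing to it, and $\partial$ raises it by one. In $\B$ we have $\kappa(BB')=\kappa(B)+\kappa(B')-L(w,w')$, where
\[L(w,w')=\sum_{s\in Z^*}\dot w(s)\,\bar w'(s)=\frac12\sum_e\big(w_3w'_2-w_2w'_3+w_1w'_4-w_4w'_1\big).\]
The form $L$ is antisymmetric, and $L(\omega_i,\cdot)=0$.

Suppose $s$ is a marked point on the circle around $O_i$, lying on an edge of $\x$. Let $U_{\x,s}$ be the diagram whose only moving strand goes once around from $s$ to $s$. Let $U_i$ be the sum of all these diagrams.

\begin{lemma}\label{lem:U}
\begin{enumerate}
\item $U_i$ is a central cycle in $\B$.
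\item If $B\in\B$ has weight $w$, and $\dot w\neq0$ at $J$ marked points, then
\[\kappa(B)\geq J/4+\sum_i\min\{w(c)\mid c\text{ is a corner at }O_i\}.\]
\item The diagrams of weight $\omega_i$ with $\kappa=1$ are the $U_{\x,s}$. If $\x$ has at least two edges at $O_i$, the only non-zero cycle in their span from $\x$ to $\x$ is $U_i\I_\x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lengthen a strand $P$ by a full turn. The number of its crossings with another strand $Q$ on that circle rises by one, unless $P$ lies inside a lift of $Q$, when it falls. So $U_iB$ and $BU_i$ both equal the sum of the diagrams obtained by lengthening a strand around $O_i$ which lies inside no other. Also, $\partial U_{\x,s}$ has one term for each $s'$ on another edge of $\x$. That term has moving strands from $s$ to $s'$ and back, and it occurs only in $\partial U_{\x,s}$ and $\partial U_{\x,s'}$. This proves (1) and the last claim of (3).

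Expanding the definition gives $\kappa(B)=J/4+K$. Here $K$ counts the pairs $(P,Q)$ of lifted moving strands, up to deck transformations, for which
\[\text{start}(Q)<\text{start}(P)\leq\text{end}(Q)<\text{end}(P).\]
Take $Q$ longest on its circle. Every lift $P$ which covers the corner just after the end of $Q$ gives such a pair, proving (2). In weight $\omega_i$, each moving strand begins where one ends, so $K=1$ forces a single moving strand.
\end{proof}

By a {\em graded algebra} we mean a weight-graded differential algebra with a further degree $\gr$, raised by one by $\partial$, such that
\[\gr(\xi\xi')=\gr(\xi)+\gr(\xi')+L(w,w')\]
for elements of weights $w$ and $w'$. We set $\gr(v_i)=1$. The cobar algebra is graded by $\gr\langle B\rangle=1-\kappa(B)$. For a diagram $A\in\A$ of weight $w$ from $\x$ to $\y$, put
\[\gr(A)=\kappa(A)+\tfrac12|w|-\nu_\x(w)-\nu_\y(w),\qquad \nu_\x(w)=\tfrac14\sum_{e\in\x}(w_1+w_2+w_3+w_4).\]
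Section~\ref{sec:Polygons} shows that this makes $\A$ a graded algebra.

For a graded algebra $\mathcal E$, let $[\mathcal E,\B]_w=\bigoplus_{\x,\y}\I_\x\mathcal E_w\I_\y\otimes\I_\x\B_w\I_\y$. The product of these spaces is a differential algebra, and
\[\deg(\xi\otimes B)=\gr(\xi)+\kappa(B)\]
is additive on it. On $[\A,\B]$ the formula for $\deg$ is symmetric in the two factors. Equation~\eqref{eq:Cobar} says that $\delta=\sum\langle B\rangle\otimes B$ satisfies
\begin{equation}\label{eq:MC}
\partial\delta+\delta^2=\sum_iv_i\otimes U_i.
\end{equation}
Hence $\partial^2=0$ on $\Omega$, by Lemma~\ref{lem:U}. Graded maps $\Omega\to\mathcal E$ over $R$ correspond to degree one solutions of~\eqref{eq:MC} in $\prod_{w\neq0}[\mathcal E,\B]_w$. Since $\Omega$ is free with a triangular differential, any chain of quasi-isomorphisms starting from $\Omega$ or $\Omega/v$ can be replaced by a single map.

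\subsection{Cutting a corner}
Fix a point $z$ inside a corner $c$, and let $\A^c\subset\A$ be the subalgebra of weight zero at $c$. Cut $Z$ open at $z$. Let $E(\y,r)$ be the right $\A^c$-module of diagrams on the result in which $r$ strands enter through the cut, in a fixed order, and the others start from a set $\y$ of $k-r$ edges.

\begin{lemma}\label{lem:Cut}
The right $\A^c$-module $\I_\x\A$ has a filtration whose associated graded is a direct sum of modules $E(\y,r)$, with $\y\subset\x$. A diagram in which exactly $r$ strands pass $z$ lies in a summand $E(\y,r)$. The diagrams with $r\geq2$ span an acyclic subcomplex, and $E(\y,r)$ is contractible for $r\geq2$. The same holds for $\B$.
\end{lemma}

\begin{proof}
Let $l$ be the length of the circle through $z$. Lift each strand on it so that it ends in $(z,z+l)$. The lifts that start before $z$ are those of the $r$ strands passing $z$. Filter by $\sum(z-p)^2$, summed over the initial points $p<z$ of the lifts. Right multiplication by $\A^c$ preserves these points.

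A crossing between two of the chosen lifts is resolved without changing any initial point. Any other crossing is between a lift starting at $p$ and a translate of a lift starting at $q$, where $q+jl<p$ and $j>0$. Its resolution replaces $p,q$ by $p-jl,q+jl$. This lowers the filtration, by convexity, and does not decrease $r$. The number of crossings of the second kind depends only on the initial points. So fixing the initial points before $z$ gives a summand $E(\y,r)$ of the associated graded.

For $r\geq 2$, let $\tau$ be left multiplication by a crossing of two adjacent entering strands. The Leibniz rule gives $\partial\tau+\tau\partial=\mathrm{id}$.
\end{proof}

\subsection{Local algebras}
Call a weight {\em reduced} if its entries are $0$ or $1$. Suppose that every face has a stop. A strand then passes each corner at most once, so $\A_w$ is acyclic for non-reduced $w$, by Lemma~\ref{lem:Cut}. For reduced $w$, the only crossings involve horizontal strands, and a diagram is determined by its behavior at each edge; compare~\cite{Bimodules}.

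This behavior is recorded by an algebra $\T$, with idempotents $\circ$ (vacant) and $\bullet$ (occupied). It is graded by subsets of $\{1,2,3,4\}$, and products of elements with overlapping weights vanish. Its generators are the letters $1,3\colon\circ\to\bullet$ and $2,4\colon\bullet\to\circ$, together with $h_{21},h_{43}\colon\bullet\to\bullet$. Here $h_{21}$ is a horizontal strand together with a strand passing along $1$ and $2$, and $h_{43}$ is similar. The relations and differential are
\begin{gather*}
14=32=0,\quad 3h_{21}=123,\quad 1h_{43}=341,\quad h_{21}4=412,\quad h_{43}2=234,\\
h_{21}h_{43}=h_{43}h_{21},\qquad\partial h_{21}=21,\qquad\partial h_{43}=43.
\end{gather*}
For reduced $w$ we have, compatibly with products,
\begin{equation}\label{eq:Local}
\I_\x\A_w\I_\y=\bigotimes_e\T_{w|e}(x_e,y_e),
\end{equation}
where $x_e$ records whether $e\in\x$. The homology of $\T$ is spanned by the {\em forward words}, which follow the cyclic order $1,2,3,4$. The only relations among those of length at most four are $1234=3412$ and $2341=4123$.

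The local algebra $\T^*$ for $\B$ is obtained by exchanging the letters $1$ and $3$. It has generators $h_{23}$ and $h_{41}$, and its homology is spanned by the {\em backward words}.

\begin{lemma}\label{lem:Degree}
Suppose that every face has a stop. Let $\xi\in H(\A)$ be a non-zero homogeneous class of weight $w$, and let $B\in\B$ be a diagram of weight $w+\sum a_i\omega_i$ with the same states, where $a_i\geq0$. Then
\[\deg(v^a\xi\otimes B)\geq2|a|,\quad\text{and}\quad\deg(v^a\xi\otimes B)\geq2|a|+1\ \text{ if }w\neq0.\]
Put $q_e=w_1+\dots+w_4$. If every vertex also has a stop, then $H[\A,\B]_w$ vanishes unless $w$ is reduced and no $q_e$ is $2$, and it is concentrated in degree
\[\tfrac12\#\{e\mid q_e\text{ odd}\}+\#\{e\mid q_e=4\}.\]
\end{lemma}

\begin{proof}
The weight $w$ is reduced. By~\eqref{eq:Local}, $\kappa(\xi)$ is one quarter of the number of points of $Z$ with $\dot w\neq0$, plus the number of occupied edges with $q_e=4$. Combine this with Lemma~\ref{lem:U}(2). We find that the degree is at least
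\[2|a|+\#\{i\mid w\geq\omega_i\}+\sum_e\epsilon_e.\]
Here $\epsilon_e=\frac14\big(q_e(1-x_e-y_e)+J_e\big)$, increased by one if $q_e=4$ and $e$ is occupied; $x_e,y_e\in\{0,1\}$; and $J_e$ counts the points of $Z\sqcup Z^*$ on $e$ with $\dot w\neq0$.

If $q_e$ is odd, then $x_e+y_e=1$ and $J_e=2$, so $\epsilon_e=\frac12$. If $q_e=4$, then $\epsilon_e$ is $1$ or $0$ according as $e$ is vacant or occupied. If $q_e=2$, one end is incoming and one is outgoing. They are consecutive on just one of $Z$ and $Z^*$, so $J_e=2$, the edge is occupied, and $\epsilon_e=0$. They must be consecutive on $Z^*$, since otherwise the local factor of $\A$ is acyclic.

The number of odd $q_e$ is even. If there are none, $w$ is constant on each circle of $Z^*$, so either $w=0$ or $w\geq\omega_i$ for some $i$. This proves the inequalities.

When the vertices have stops, apply~\eqref{eq:Local} to $\B$ as well. An edge with $q_e=2$ makes one of the two factors acyclic, and an occupied edge with $q_e=4$ adds one to the degree in $H(\B)$.
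\end{proof}

\section{The flat diagram}\label{sec:Flat}

Give each corner length one. Let $(\sigma,t)$ be coordinates on $Z\times[0,1]$, oriented so that $Z\times\{1\}$ has the boundary orientation. For each edge, glue together the unit intervals of $Z\times\{0\}$ centered at its two marked points, reversing orientation. The result is $\Sigma$, and $\Gamma$ is the image of $Z\times\{0\}$. The surface is flat, with cone angle $p_i\pi$ at $O_i$. The quadratic differential $(dt+\sqrt{-1}\,d\sigma)^2$ has order $p_i-2$ there.

Let $\alpha_e^j$ be the straight arc with $d\sigma/dt=j$ which crosses $e$ at a generic point within distance $1/10$ of its midpoint. For $i>j$, the points of $\alpha_e^i\cap\alpha_f^j$ correspond to strands on $Z$ from $e$ to $f$. A strand of length $l$ gives a point at height $t\approx l/(i-j)$. If $e=f$, there is also a single point near $\Gamma$, which gives the horizontal strand. Thus the generators of $CF(\Lambda_\x^i,\Lambda_\y^j)$ are diagrams in $\A$, and they include all those whose strands are shorter than $i-j$. The continuation element is $\I_\x$, the only generator of weight zero.

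Let $X=\Sym^k(\Sigma)\setminus(\Delta\cup\bigcup D_i)$. A generator $A$ determines a path $b(A)$ in $X$, which runs from $\Gamma$ to $A$ in $\Lambda^i_\x$ and returns to $\Gamma$ in $\Lambda_\y^j$. In this path each point follows its strand, and longer strands pass at greater height.

\begin{lemma}\label{lem:Braid}
There is a function $\eta$ on homotopy classes of paths in $X$ between configurations of midpoints of edges, such that:
\begin{enumerate}
\item $\eta(\gamma\gamma')=\eta(\gamma)+\eta(\gamma')+L(w,w')$, for paths of weights $w$ and $w'$;
\item a meridian of $\Delta$ has $\eta=-1$, and a meridian of $D_i$ has $\eta=\frac12p_i-1$;
\item $\eta(b(A))=\gr(A)-\frac12|w|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N_e$ be the vertical strip over the middle half of $e$, extending to both sides of $\Gamma$. Delete the part of $\Gamma$ outside the strips; this does not change the homotopy type of $X$. What remains consists of the strips, and a rectangle for each corner. The rectangles are attached to $N_e$ along four {\em gates}: $3$ and $2$ on one vertical side, and $1$ and $4$ on the other.

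For a generic path $\gamma$, let $\mathrm{cr}(\gamma)$ be the signed number of times at which two points lie on one vertical segment. A counterclockwise half twist counts positively. Put
\[\eta(\gamma)=-\mathrm{cr}(\gamma)+\frac12\sum\epsilon\epsilon'\,\mathrm{sgn}(\tau'-\tau).\]
The sum is over pairs consisting of a passage through an incoming gate at time $\tau$, and a passage through the outgoing gate on the same side at time $\tau'$. The signs $\epsilon,\epsilon'$ compare these passages with the arrows.

In a generic homotopy, the two terms change only when two points pass the two gates of one side simultaneously. If the incoming point enters before the outgoing one leaves, there is one more positive crossing than in the opposite order. So the changes cancel, and $\eta$ is well defined. Property (1) follows from the formula for $L$.

A meridian of $\Delta$ is a positive half twist. For a meridian of $D_i$, let one point circle $O_i$, dipping into each strip without reaching its center. It enters and then leaves $p_i-1$ times, and once it leaves and then enters. This gives (2). The values do not depend on the meridians chosen, because their weights lie in the kernel of $L$.

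For (3), homotope $b(A)$ so that the moving points first leave their strips, then traverse strips one at a time, and finally enter their terminal strips. Crossings between moving strands contribute the same amount to $\eta$ and to $\kappa$. Two traversals of a strip on opposite sides of $\Gamma$ contribute cancelling terms to the sum. Since $\sum_s\dot w(s)\bar w(s)=0$, it remains to compare the other contributions to $\eta$ at each edge $e$ with
\[\tfrac12\sum_s\bar w(s)-\tfrac14(x_e+y_e)(w_1+w_2+w_3+w_4),\]
where $s$ runs over the initial and terminal points of moving strands on $e$. Up to symmetry, both quantities are given by the following table.
\[
\begin{array}{l|l}
\text{no strand starts or ends at }e&0\\
\text{a horizontal strand}&-w_1-w_3\\
\text{one starts along }2,\text{ none ends}&-w_3/2\\
\text{one ends along }1,\text{ none starts}&-w_4/2\\
\text{one starts along }2,\text{ one ends along }1&-(w_3+w_4)/2\\
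\text{one starts along }2,\text{ one ends along }3&-(w_2+w_3-1)/2
\end{array}
\]
\end{proof}

\section{Polygons}\label{sec:Polygons}

\begin{lemma}\label{lem:Index}
A rigid polygon $\psi$ with $d$ inputs and multiplicities $a_i$ at $O_i$ satisfies
\begin{equation}\label{eq:Index}
d-2+\psi\cdot\Delta=\sum_i(p_i-2)a_i.
\end{equation}
Consequently $\W$ is a graded algebra.
\end{lemma}

\begin{proof}
The product of the quadratic differentials descends to a meromorphic section of the square of the canonical bundle of $\Sym^k(\Sigma)$. It has a simple pole along $\Delta$, and order $p_i-2$ along $D_i$. Each $\Lambda_\x^j$ has constant phase, and each intersection point is modeled on $k$ copies of two lines in the plane, with slopes ordered as the $j$ are. So a polygon missing the divisors has index zero for a fixed domain. Each pole raises the index by one, and each zero lowers it by one; see~\cite[Section~11]{Seidel}. Adding the $d-2$ moduli of the domain gives~\eqref{eq:Index}.

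Let the inputs be $A_1,\dots,A_d$, with weights $w^1,\dots,w^d$, and let the output be $A_0$. The loop $b(A_1)\cdots b(A_d)b(A_0)^{-1}$ is a product of $\psi\cdot\Delta$ meridians of $\Delta$ and $a_i$ meridians of $D_i$, counted with sign. Lemma~\ref{lem:Braid} gives
\[\sum_{j=1}^d\gr(A_j)+\sum_{j<l}L(w^j,w^l)=\gr(A_0)+\sum_ia_i(p_i-1)-\psi\cdot\Delta.\]
By~\eqref{eq:Index}, the right side is $\gr(v^aA_0)+d-2$, as required.
\end{proof}

The next result adapts the arguments of~\cite{Auroux,WrapPong}.

\begin{prop}\label{prop:ModV}
The graded algebras $\W/v$ and $\A$ are quasi-isomorphic.
\end{prop}

\begin{proof}
Consider rigid polygons with $a=0$. By~\eqref{eq:Index}, $d\leq2$. The universal cover of $\Sigma\setminus\{O_i\}$ retracts to a tree, in which strands lift to directed geodesics.

If $d=2$, then $\psi$ misses $\Delta$, and so splits into $k$ triangles. Lifting them to the tree shows that each output strand is the concatenation of two input strands. Conversely, three such strands are the vertices of a Euclidean triangle, which has a unique holomorphic parameterization. The boundary of the product of $k$ such triangles is homotopic to a braid in $Z\times(0,1]$. Counting its crossings gives $\psi\cdot\Delta=\inv(A_1)+\inv(A_2)-\inv(A_0)$. So $\mu_2$ is the product of $\A$.

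If $d=1$, then $\psi\cdot\Delta=1$. So $\psi$ consists of one quadrilateral and $k-2$ strips, and the strips are constant. Lift the quadrilateral. Its output strands are obtained from its input strands by exchanging their terminal points. Since all four are geodesics which follow faces, they lie on a single lifted face. They are therefore the vertices of a parallelogram, which is positively oriented exactly when the input strands cross. A conformal rectangle double covers the strip in exactly one way up to translation, so the parallelogram is counted once; compare~\cite{SarkarWang}. Here $\psi\cdot\Delta=\inv(A_1)-\inv(A_0)$, so $\mu_1$ is the differential of $\A$.

These counts do not depend on the almost complex structure. Indeed, a non-constant strip missing the basepoints has $\psi\cdot\Delta\geq 1$, and hence positive index, which rules out breaking.

The inclusions of generators thus define a strict functor from $\Oo/v$ to $\A$. It takes continuation elements to identities, and is an isomorphism on morphisms in the limit $i\to\infty$. The result follows by localizing.
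\end{proof}

We need only one count involving the basepoints. Suppose that $\x$ contains exactly one edge at $O_i$. Starting from an end of that edge, list the corners at $O_i$ in order as $c_1,\dots,c_p$. Regard $c_j$ as a diagram in $\A$ from $\x_{j-1}$ to $\x_j$, where $\x_0=\x_p=\x$.

\begin{prop}\label{prop:Massey}
Suppose that, for all $j<l$, $\A$ has no diagram of weight $c_j+\dots+c_l$ from $\x_{j-1}$ to $\x_l$. If $p\geq2$, then the Massey product $\langle c_1,\dots,c_p\rangle$ in $H(\W)$ has no indeterminacy and equals $v_i\I_\x\neq0$. If $p=1$, then $v_i\I_\x$ is a boundary.
\end{prop}

\begin{proof}
The hypothesis and Proposition~\ref{prop:ModV} show that the intermediate homology groups vanish, and that $v_i\I_\x$ is non-zero when $p\geq2$. So it suffices to prove that $\mu_p(c_1,\dots,c_p)=v_i\I_\x$ in $\Oo$. There is no other possible output. The hypothesis also excludes every degeneration, so we may count using the complex structure induced from $\Sigma$.

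By~\eqref{eq:Index}, the polygon misses $\Delta$, and so splits into $k$ sheets. One sheet has vertices $c_1,\dots,c_p$ and a horizontal strand. In the cover of $\Sigma\setminus\{O_i\}$ associated with the loop around $O_i$, its boundary is embedded. It bounds the punctured polygon obtained by gluing the $p$ triangles with bases $c_j$, and all the angles of this polygon are convex. So the sheet is unique, and it fixes the conformal structure of the domain.

Each other sheet has boundary on $p+1$ straight arcs through a single edge, and develops into the plane. For a fixed domain, this is an affine-linear Riemann--Hilbert problem of index zero in a line bundle, so it has a unique, regular solution. The solution lies in the bounded regions cut out by the lines, and hence comes from a map to $\Sigma$. The boundary of the product of the $k$ sheets is a meridian of $D_i$, so the product misses $\Delta$. The count is therefore one.
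\end{proof}

\section{Removing a stop}\label{sec:Stop}

Say that $(\Gamma,\s)$ is {\em Koszul} if there is a graded quasi-isomorphism $\Omega/v\to\A$. A {\em leg} is an edge ending in a univalent vertex. Let $\Gamma'$ be obtained from $\Gamma$ by attaching a leg $\ell$ in a corner $c\notin\s$. On $Z$, the corner $c$ is replaced by $c',c_0,c''$, where $c_0$ is the corner at the new vertex. The following is a combinatorial form of stop removal~\cite{Sylvan,GPS2}.

\begin{prop}\label{prop:Stop}
If Theorem~\ref{thm:Main} holds for $(\Gamma',\s\cup\{c_0\})$, then it holds for $(\Gamma,\s)$. If $(\Gamma',\s\cup\{c_0\})$ is Koszul, then so is $(\Gamma,\s)$.
\end{prop}

\begin{proof}
Let $\W'$ be the wrapped algebra of $(\Gamma',\s)$, and let $u$ be the variable of the new vertex; $v$ denotes the other variables. Let $\W''$ and $\Omega''$ be the algebras of $(\Gamma',\s\cup\{c_0\})$. Put $\W^+=\W'/(u-1)$, graded as the part of $\W'[u^{-1}]$ with weight zero at $c_0$. It contains $\W''$.

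Let $\N$ be the set of states containing $\ell$, and let a superscript $\circ$ denote the part of an algebra between states outside $\N$. On that part the weights at $c'$ and $c''$ agree, and we identify them with the weight at $c$. The Drinfeld quotient~\cite{Drinfeld} by $\N$ freely adjoins elements $\varepsilon_\z$, for $\z\in\N$, with $\partial\varepsilon_\z=\I_\z$. It preserves quasi-isomorphisms. We claim that there are graded quasi-isomorphisms
\begin{equation}\label{eq:Zigzag}
(\Omega''/\N)^\circ\to\Omega(\Gamma,\s),\qquad(\W''/\N)^\circ\to(\W^+/\N)^\circ\leftarrow(\W^+)^\circ.
\end{equation}

The first map kills every word that visits $\N$. The remaining generators are exactly the diagrams for $\Gamma$. Filter by the degree of a word with its $\varepsilon$'s deleted. Each visit to $\N$ then contributes an acyclic tensor factor $(\F[\varepsilon],\partial\varepsilon=1)$, so the map is a quasi-isomorphism. The last map is one because the states in $\N$ are contractible in $\W^+$, by Proposition~\ref{prop:Massey} with $p=1$.

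For the middle map, put $M/\N=M\otimes_{\W''}(\W''/\N)$ for a right module $M$. This operation is exact on modules that are free over $R$, and it kills acyclic modules and the modules $\I_\z\W''$ with $\z\in\N$. If $M\I_\z$ is acyclic for all $\z\in\N$, then $M\to M/\N$ is a quasi-isomorphism. This applies to $M=\I_\x\W^+$ with $\x\notin\N$. So it suffices to show that the operation kills $M/\I_\x\W''$, and we can check this modulo $v$.

Filter by the weight at $c_0$ before setting $u=1$. By Proposition~\ref{prop:ModV}, the quotients become the parts of $\I_\x\A(\Gamma')$ with positive weight at $c_0$. Apply Lemma~\ref{lem:Cut} at $c_0$. The pieces with $r\geq2$ are contractible. A piece $E(\y,1)$ is the module $\I_{\y\cup\{\ell\}}\A^{c_0}$: the entering strand becomes the strand starting at $\ell$, which is horizontal if the entering strand ends at once. All these pieces are killed. This proves~\eqref{eq:Zigzag}.

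Now $(\W^+)^\circ$ is the wrapped algebra of $(\Gamma,\s)$, computed with a particular choice of wrapping. So~\eqref{eq:Zigzag} proves the first statement.

For the second, reduce~\eqref{eq:Zigzag} modulo $v$. We need a graded quasi-isomorphism between $(\W^+/v)^\circ$ and $\A(\Gamma)$. We have $\A(\Gamma')^\circ=\A(\Gamma)$, and this is supported in weights with $w(c_0)=w(c')$. Hence the part of $(\W'/v)^\circ$ in those weights maps quasi-isomorphically both to $(\W^+/v)^\circ$ and to $(\W'/(u,v))^\circ\simeq\A(\Gamma)$. If a diagram passes $c$ exactly $N$ times, then its degree in $\Gamma'$ exceeds its degree in $\Gamma$ by $N$. The factor $u^{-N}$ corrects this.
\end{proof}

\section{Koszul duality}\label{sec:Koszul}

We use the following standard criterion; see~\cite[Theorem~2.3.1]{LV} and~\cite{HomPairing}. Let $\mathcal E$ and $\Dd$ be weight-graded differential algebras, finite-dimensional in each weight, whose weight zero parts are spanned by the idempotents. Let $\Cob(\Dd)$ be the cobar algebra over $\F$, defined by the first two terms of~\eqref{eq:Cobar}. A solution of $\partial\delta+\delta^2=0$ in $\prod_{w\neq0}[\mathcal E,\Dd]_w$ defines a map $\Cob(\Dd)\to\mathcal E$. It also defines a {\em Koszul complex} $K=\mathcal E\otimes\Dd^\vee$, with the tensor product taken over the idempotents. We write $(A|B)$ for $A\otimes B^\vee$. In addition to the internal differentials, a term $A'\otimes B'$ of $\delta$ sends $(A|B)$ to $\sum_{B'B''=B}(AA'|B'')$.

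The map is a quasi-isomorphism in all weights $\leq w$ if and only if $K$ is acyclic in all non-zero weights $\leq w$. Dualizing $K$ shows that this condition is symmetric in $\mathcal E$ and $\Dd$. In particular, $(\Gamma,\s)$ is Koszul if and only if $(\Gamma^*,\s)$ is.

\begin{lemma}\label{lem:LocalKoszul}
The element
\[\delta_{\mathrm{loc}}=\sum_{j=1}^4j\otimes j+h_{21}\otimes21+h_{43}\otimes43+23\otimes h_{23}+41\otimes h_{41}+h_{21}h_{43}\otimes h_{23}h_{41}\]
of $\T\otimes\T^*$ satisfies $\partial\delta+\delta^2=0$. Its Koszul complex is acyclic in every non-zero reduced weight.
\end{lemma}

\begin{proof}
The equation follows from the relations. For example, in weight $\{1,2,3\}$ it reads $3h_{21}\otimes321+123\otimes1h_{23}=0$.

Filter $K$ by the size of the weight of the first factor. The $E_1$ page is spanned by pairs $(a|b)$ of a forward word and a backward word, and $d_1$ moves the first letter of $b$ to $a$. In weights of size at most three, it splits according to the word $ab$. Each pair of consecutive letters is forward or backward, and not both. So a word has either no such splitting or exactly two, and $d_1$ matches the two.

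In weight $\{1,2,3,4\}$, for either idempotent, the $E_1$ page has ranks $1,2,0,2,1$. The map $d_1$ is injective on the first group and onto the last. The survivors are the class of either element with $a$ of length one, and the sum of the two elements with $a$ of length three. In the vacant idempotent,
\[\partial(1|432)=(341|2)+(123|4).\]
In the occupied idempotent,
\[\partial\big((2|143)+(h_{21}|43)+(23|41)\big)=(412|3)+(234|1)+(h_{21}h_{43}|\bullet).\]
So the survivors cancel.
\end{proof}

\begin{prop}\label{prop:Koszul}
Every $(\Gamma,\s)$ is Koszul.
\end{prop}

\begin{proof}
We may assume $\s=\emptyset$. In each corner insert a loop $\ell^*$ bounding a monogon, and after it a leg $\ell$. Put stops in the monogon and at the end of the leg. The loop is a leg of the dual graph. By Proposition~\ref{prop:Stop} and the symmetry above, it suffices to treat this new graph, in which every face and every vertex has a stop.

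Each old arrow $e\to f$ has become $e\to\ell^*\to\ell\to f$. The two arrows at $\ell^*$ are consecutive on $Z$, and the two at $\ell$ are consecutive on $Z^*$. Call $\ell^*\to\ell$ a {\em middle arrow}. The other arrows form disjoint four-armed {\em stars} around the old edges.

We construct $\delta$ by induction on the weight. Put $\delta_c=c\otimes c$ for every arrow, and use $\delta_{\mathrm{loc}}$ in reduced weights supported on one star. In any other weight $w$, the sum $\sum\delta_{w'}\delta_{w''}$ over $w'+w''=w$ is a cycle of degree two, and we need it to be a boundary. By Lemma~\ref{lem:Degree}, there is homology only when $w$ is a disjoint union of single arrows, three arms of a star, and whole stars. These contribute $1$, $2$ and $3$ to the degree, respectively. So the only case left is that of two disjoint arrows $c$ and $c'$, and there $\delta_c\delta_{c'}+\delta_{c'}\delta_c=0$.

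It remains to show that $K$ is acyclic in each weight $w\neq0$. Suppose first that $w(g)>0$ for a middle arrow $g\colon\ell^*\to\ell$. Filter by the weight of the first factor away from $g$. This leaves only $\delta_g$ and the internal differentials. Take homology for the latter, and consider a non-zero summand with intermediate state $\z$.

If its $\A$ factor covers $g$, then $\ell\in\z$, since a strand ends there. Also $\ell^*\notin\z$, since otherwise the local factor at $\ell^*$ is zero or acyclic. In the same way, if its $\B$ factor covers $g$, then $\ell^*\in\z$ and $\ell\notin\z$. So $w(g)=1$, and the summands come in pairs, with states $\z$ and $\z'=(\z\setminus\{\ell^*\})\cup\{\ell\}$. For such a pair, right multiplication by $g$ is an isomorphism between the $\A$ factors, and left multiplication by $g$ is an isomorphism between the $\B$ factors. The inverses shorten the strand covering $g$. Thus $\delta_g$ cancels the summands in pairs.

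If $w$ vanishes on all middle arrows, then $K_w=0$ unless $w$ is reduced, since each arm then has a free end. Choose a star on which $w\neq0$, and filter by the weight of the first factor away from it. By~\eqref{eq:Local}, the associated graded complex has the complex of Lemma~\ref{lem:LocalKoszul} as a tensor factor, so it is acyclic.
\end{proof}

\section{The deformation}\label{sec:Deform}

\begin{prop}\label{prop:Legs}
Suppose that $\Gamma$ is obtained from a connected graph with at least two vertices by attaching $\max(2,k)$ legs in each corner. Let $\s$ consist of the corners at the ends of these legs. Then Theorem~\ref{thm:Main} holds for $(\Gamma,\s)$.
\end{prop}

\begin{proof}
Every face has a stop, and every vertex without a stop has valence at least three. Propositions~\ref{prop:ModV} and~\ref{prop:Koszul} give a graded quasi-isomorphism $\Omega/v\to\W/v$, and hence a solution of~\eqref{eq:MC} modulo $v$. It suffices to lift this to a solution over $R$, since the resulting map $\Omega\to\W$ is a quasi-isomorphism modulo $v$.

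We lift by induction on the weight $w$. Choose any lift $\delta_w$ of degree one. The error in~\eqref{eq:MC} is then a cycle of degree two in $[(v_1,\dots,v_m)\W,\B]_w$, because the $U_i$ are central cycles. Filter this complex by powers of $(v_1,\dots,v_m)$. By Lemma~\ref{lem:Degree}, it has no homology in degree two unless $w=\omega_i$ for some $i$. In all other weights, we can correct $\delta_w$.

In weight $\omega_i$, we can arrange that $(\partial\delta+\delta^2)_{\omega_i}=v_i\otimes o$, where $o\in\B$ is a cycle with $\kappa=1$. By Lemma~\ref{lem:U}(3), $o=\sum\lambda_{\x,s}U_{\x,s}$. We must show that $o=U_i$.

Suppose first that $\x$ has exactly one edge at $O_i$. The hypothesis of Proposition~\ref{prop:Massey} holds. Indeed, a diagram of weight $c_j+\dots+c_l$ would have only one moving strand, and strands on $Z$ have length at most two. That strand would be $c_{j+1}$ followed by $c_j$, running from a leg to itself. This is impossible when each corner has received two legs.

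Now $U_{\x,s}$ factors only by cutting its moving strand, and no piece of it is a term of a boundary, by Lemma~\ref{lem:U}(2). So the coefficients of its proper pieces in $\delta$ form a defining system for $\langle c_1,\dots,c_p\rangle$. Taking the coefficient of $U_{\x,s}$ in $\partial\delta+\delta^2$ shows that this Massey product is $\lambda_{\x,s}v_i\I_\x$. Hence $\lambda_{\x,s}=1$.

Next, $o$ commutes with every corner $c\notin\s$. To see this, lift $\delta$ arbitrarily in the weights $\leq\omega_i+c$ not yet treated. Of all the weights $\leq\omega_i+c$, only $\omega_i$ and $\omega_i+c$ involve any variable. The element $\Theta=\partial\delta+\delta^2$ satisfies $\partial\Theta=\delta\Theta+\Theta\delta$. In weight $\omega_i+c$, this shows that $v_i[c]\otimes[co+oc]$ vanishes in $v_iH(\W_c)\otimes H(\B)$. So $co+oc$ is a boundary. It has $\kappa=\frac32$, which is the least value allowed by Lemma~\ref{lem:U}(2), and so it is zero.

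By Lemma~\ref{lem:U}(3) and the first case, $(o+U_i)\I_\x=\lambda_\x U_i\I_\x$ for scalars $\lambda_\x$, with $\lambda_\x=0$ when $\x$ has exactly one edge at $O_i$. Suppose that $\x$ and $\y$ differ by moving along an arrow $c\notin\s$, while some edge at $O_i$ stays occupied. Then $U_ic$ has a non-zero component between these states, so $\lambda_\x=\lambda_\y$.

Finally, suppose that $\x$ has two or more edges at $O_i$. At least $k$ edges do not meet $O_i$, so one of them is vacant. In the quiver, choose a shortest undirected path from an occupied edge at $O_i$ to a vacant edge not at $O_i$. Slide the occupied positions along it, one step at a time, so as to vacate its start and fill its end. The other occupied edges at $O_i$ are not on the path. So this preserves $\lambda_\x$ and lowers the number of edges at $O_i$ by one. By induction, $\lambda_\x=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
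Attach one leg to $\Gamma$, obtaining a graph $\Gamma_1$ with at least two vertices. Apply Proposition~\ref{prop:Legs} to $\Gamma_1$, and remove the added legs one at a time by Proposition~\ref{prop:Stop}. This proves the theorem for $\Gamma_1$ without stops. Restricting weights, it holds for $\Gamma_1$ with a stop at the end of its extra leg. One more application of Proposition~\ref{prop:Stop} proves it for $\Gamma$.
\end{proof}

\section{Dual graphs}\label{sec:Dual}

Let $\Dd=\B\otimes\bigwedge(\theta_1,\dots,\theta_m)$, where $\theta_i$ has weight $\omega_i$ and $\partial\theta_i=U_i$. Let $\Cc(\Gamma,k)$ be the quotient of $\Dd$ by its non-reduced weights. This algebra is finite-dimensional.

\begin{lemma}\label{lem:Finite}
$\W(\Gamma,k)\simeq\Cob(\Cc(\Gamma,k))$.
\end{lemma}

\begin{proof}
By~\eqref{eq:MC}, the element $\sum\langle B\rangle\otimes B+\sum v_i\otimes\theta_i$ defines a map $\Cob(\Dd)\to\Omega$. Filter its Koszul complex by the total order in the $v_i$ and $\theta_i^\vee$. The associated graded complex is the tensor product of the Koszul complexes for $\Cob(\B)$ and for the polynomial ring $R$. So the map is a quasi-isomorphism.

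By Theorem~\ref{thm:Main}, it remains to show that $\Dd_w$ is acyclic if $w(c)\geq2$ for some corner $c$, say at $O_i$. Filtering by the other $\theta_j$ reduces this to showing that $U_i\colon\B_{w-\omega_i}\to\B_w$ is a quasi-isomorphism for all such $w$. Apply Lemma~\ref{lem:Cut} at $c$, and divide both sides by the acyclic subcomplexes with $r\geq2$. In the quotients, a single strand passes $c$, and it lies inside no other strand. Multiplication by $U_i$ lengthens it by a full turn, which is a bijection on bases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Dual}]
The first claim is Lemma~\ref{lem:Finite}. For the second, observe that in each reduced weight
\[\I_\x\Cc(\Gamma,k)_w\I_\y=\bigotimes_e\T^*_{w|e}(x_e,y_e),\]
compatibly with products and differentials. Indeed, the local pictures join up to form a diagram, possibly together with closed strands. A closed strand around $O_i$ is $\theta_i$, and resolving its crossings with horizontal strands gives $U_i$.

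Let $\T^\dagger$ be $\T^{\op}$ with the two idempotents exchanged, and write $\xi^\dagger$ for $\xi\in\T$ regarded as an element of it. After complementing states, $\Cc(\Gamma^*,n-k)^{\op}$ is given by the same formula with $\T^\dagger$ in place of $\T^*$. So we compare these two local algebras.

The following element of $\T\otimes\T^\dagger$ is the local form of the identity $DD$ bimodule of~\cite{Factoring}:
\[\delta'=\sum_{j=1}^4j\otimes j^\dagger+12\otimes h_{21}^\dagger+h_{21}\otimes(12)^\dagger+34\otimes h_{43}^\dagger+h_{43}\otimes(34)^\dagger.\]
It satisfies $\partial\delta'+(\delta')^2=0$. In weights of size two, this follows from the differential and $14=32=0$. In size three the terms cancel in pairs, by relations such as $3h_{21}=123$. In size four they cancel because $1234=3412$ and $h_{21}h_{43}=h_{43}h_{21}$.

Let $\widetilde\T$ be the quotient of $\Cob(\T)$ by its non-reduced weights. Then $\delta_{\mathrm{loc}}$ and $\delta'$ give maps $\T^*\leftarrow\widetilde\T\to\T^\dagger$. The first is a quasi-isomorphism, by Lemma~\ref{lem:LocalKoszul}. The second is onto on homology, because $H(\T^\dagger)$ is generated by the letters. Both $H(\T^*)$ and $H(\T^\dagger)$ are spanned by the backward words, with the same relations, so they have equal dimension. Hence the second map is also a quasi-isomorphism.

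Taking tensor products over the edges gives $\Cc(\Gamma,k)\simeq\Cc(\Gamma^*,n-k)^{\op}$. Now apply Lemma~\ref{lem:Finite} to both sides.
\end{proof}

\section{Further remarks}\label{sec:Further}

Any collection of disjoint arcs and basepoints in $\Sigma$ can be enlarged so that the arcs cut $\Sigma$ into disks with one basepoint each. The endomorphism algebra of the original collection is recovered by setting the new variables equal to one and keeping only the original states. The cone of $\Omega\to\W$ is contractible over $R$, so the map remains a quasi-isomorphism. Thus Theorem~\ref{thm:Main} computes the endomorphism algebra for all arcs and basepoints, and, by restricting weights, for all stops. In particular, setting every $v_i=1$ gives a free model for the fully wrapped endomorphism algebra in $\Sym^k(\Sigma)$ of the objects that Auroux showed to be generators~\cite{AurouxICM}.

If every $p_i\leq2$, then~\eqref{eq:Index} shows that there are no higher products. For the linear graph $\Gamma$ with $m$ vertices, our flat diagram is the one used in~\cite{WrapPong}, so $\Omega(\Gamma,k)\simeq{\mathcal P}(m,k)$. Its dual graph describes a sphere with $m$ holes, joined in a chain by $m-1$ arcs, with one basepoint. By Theorem~\ref{thm:Dual}, the wrapped algebra of that chain in $\Sym^{m-1-k}$ is, up to orientation, the pong algebra ${\mathcal P}(m,k)$, whose $A_\infty$ structure on homology is described in~\cite{Pong}.

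We have not treated signs, so our results, like those of~\cite{WrapPong}, are over $\Z/2\Z$. Nor have we treated the curved deformations that would arise from filling in the faces, as in~\cite{TorusAlg}.

\begin{thebibliography}{99}
\bibitem{Auroux} D. Auroux, \emph{Fukaya categories of symmetric products and bordered Heegaard-Floer homology}, J. G\"okova Geom. Topol. 4 (2010), 1--54.
\bibitem{AurouxICM} D. Auroux, \emph{Fukaya categories and bordered Heegaard-Floer homology}, Proc. ICM 2010, Vol. II, 917--941.
\bibitem{Drinfeld} V. Drinfeld, \emph{DG quotients of DG categories}, J. Algebra 272 (2004).
\bibitem{DJL} T. Dyckerhoff, G. Jasso, and Y. Lekili, \emph{The symplectic geometry of higher Auslander algebras: symmetric products of disks}, arXiv:1911.11719.
\bibitem{EL} T. Ekholm and Y. Lekili, \emph{Duality between Lagrangian and Legendrian invariants}, Geom. Topol. 27 (2023).
\bibitem{EN} T. Ekholm and L. Ng, \emph{Legendrian contact homology in the boundary of a subcritical Weinstein 4-manifold}, J. Differential Geom. 101 (2015).
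\bibitem{GPS1} S. Ganatra, J. Pardon, and V. Shende, \emph{Covariantly functorial wrapped Floer theory on Liouville sectors}, Publ. Math. IH\'ES 131 (2020), 73--200.
\bibitem{GPS2} S. Ganatra, J. Pardon, and V. Shende, \emph{Sectorial descent for wrapped Fukaya categories}, J. Amer. Math. Soc. 37 (2024), 499--635.
\bibitem{Khan} I. Khan, \emph{Bordered algebras and the wrapped Fukaya category}, arXiv:2501.06310.
\bibitem{LP} Y. Lekili and A. Polishchuk, \emph{Homological mirror symmetry for higher-dimensional pairs of pants}, Compos. Math. 156 (2020).
\bibitem{HomPairing} R. Lipshitz, P. Ozsv\'ath, and D. Thurston, \emph{Heegaard Floer homology as morphism spaces}, Quantum Topol. 2 (2011), 381--449.
\bibitem{Factoring} R. Lipshitz, P. Ozsv\'ath, and D. Thurston, \emph{Computing $\widehat{HF}$ by factoring mapping classes}, Geom. Topol. 18 (2014).
\bibitem{Bimodules} R. Lipshitz, P. Ozsv\'ath, and D. Thurston, \emph{Bimodules in bordered Heegaard Floer homology}, Geom. Topol. 19 (2015), 525--724.
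\bibitem{InvPair} R. Lipshitz, P. Ozsv\'ath, and D. Thurston, \emph{Bordered Heegaard Floer homology}, Mem. Amer. Math. Soc. 254 (2018).
\bibitem{TorusAlg} R. Lipshitz, P. Ozsv\'ath, and D. Thurston, \emph{A bordered $HF^-$ algebra for the torus}, arXiv:2108.12488.
\bibitem{LV} J.-L. Loday and B. Vallette, \emph{Algebraic operads}, Springer, 2012.
\bibitem{Mamaev} D. Mamaev, \emph{Fukaya categories of surfaces with DG coefficients}, arXiv:2610.36119.
\bibitem{MR} A. Manion and R. Rouquier, \emph{Higher representations and cornered Heegaard Floer homology}, arXiv:2009.09627.
\bibitem{Pong} P. Ozsv\'ath and Z. Szab\'o, \emph{The pong algebra}, arXiv:2212.11885.
\bibitem{WrapPong} P. Ozsv\'ath and Z. Szab\'o, \emph{The pong algebra and the wrapped Fukaya category}, arXiv:2212.14420.
\bibitem{Perutz} T. Perutz, \emph{Hamiltonian handleslides for Heegaard Floer homology}, Proc. G\"okova Geometry-Topology Conference 2007.
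\bibitem{SarkarWang} S. Sarkar and J. Wang, \emph{An algorithm for computing some Heegaard Floer homologies}, Ann. of Math. 171 (2010).
\bibitem{Seidel} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, EMS, 2008.
\bibitem{SZ} V. Shende and P. Zhou, \emph{Topological algebra of symplectic geometry of symmetric powers}, arXiv:2604.01208.
\bibitem{Sylvan} Z. Sylvan, \emph{On partially wrapped Fukaya categories}, J. Topol. 12 (2019).
\end{thebibliography}

\end{document}
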